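\documentclass{amsart}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of toroidalization of birational morphisms of 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to Y$ be a dominant morphism of varieties over an algebraically closed field $\kk$ of characteristic zero. When $X$ and $Y$ are nonsingular, with simple normal crossings (SNC) divisors $D_Y$ and $D_X=f^{-1}(D_Y)$, one calls $f$ toroidal if at each point it is formally isomorphic, divisors included, to a toric morphism. The toroidalization problem (Problem 6.2.1 of \cite{AKMW}) asks for a commutative diagram
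\begin{equation}\label{square}
\begin{array}{rcl}
X_1&\stackrel{f_1}{\rightarrow}&Y_1\\
\Phi\downarrow&&\downarrow\Psi\\
X&\stackrel{f}{\rightarrow}&Y
\end{array}
\end{equation}
in which $f_1$ is toroidal and $\Phi,\Psi$ are products of blow ups of nonsingular subvarieties.

Cutkosky solved this problem for morphisms from a 3-fold to a surface in \cite{C1}, and shortened that proof in \cite{C4}. Building on \cite{C1}, he proved the following theorem in \cite{C2}. We give a new proof.

\begin{Theorem}\label{main}
Suppose that $f:X\to Y$ is a birational morphism between proper 3-folds over $\kk$. Then there are a diagram (\ref{square}) and SNC divisors $D_{Y_1}$ and $D_{X_1}=f_1^{-1}(D_{Y_1})$ for which $f_1$ is toroidal. The morphisms $\Phi$ and $\Psi$ consist of arbitrarily prescribed resolutions of singularities of $X$ and $Y$, followed by blow ups of points and nonsingular curves.
\end{Theorem}

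The proof in \cite{C2} starts from resolutions which are themselves products of blow ups of points and nonsingular curves. With that choice, this is the statement given there. The theorem reduces factorization of birational maps of 3-folds to the toroidal case. Toroidalization is used in this way in the recent proof of strong factorization for 3-folds by Tschinkel and Zhang \cite{TZ}.

The earlier proofs known to us are Cutkosky's, in \cite{C2} and its sequels (see \cite{C3}). They take \cite{C1} as input, and continue with a long induction on an invariant of power series at triple points. The proof below uses no result of those papers. Its only substantial input is Hironaka's principalization theorem in functorial form. We make free use of the fact that Theorem \ref{main} allows the divisors to be enlarged. So we do not recover the later refinements of \cite{C3}, which treat all dominant morphisms and keep the centers inside given divisors.

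Several of our ideas come from earlier work.
\begin{itemize}
\item Projection to a surface is used in \cite{C2}. Fibrations in curves are used in \cite{AK}, where arbitrary modifications are allowed.
\item Lemma \ref{inv}(1) and the chain of derivative ideals in Section \ref{sfirst} are from Belotto da Silva \cite{B}. Theorem \ref{princ} is a form of his principalization theorem for foliations by curves.
\item Logarithmic derivations along the fibers, and centers generated by parameters and monomials, are basic to \cite{ATW}; see also \cite{BB}. An analogue of our preparation is obtained in all dimensions in \cite{ABTW}, by weighted blow ups of orbifolds.
\item Lemma \ref{mono} is a standard argument, which also appears in \cite{C1} and \cite{C2}.
\item Lemma \ref{point} and Theorem \ref{surface} are a counterpart of Chapters 18 and 19 of \cite{C1} and of \cite{CK}. Like Matsuki \cite{Mat}, we measure progress by logarithmic ramification.
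\end{itemize}
The savings come mainly from Lemma \ref{exchange} and Theorem \ref{match}, which we have not seen elsewhere.

\section{An outline of the proof}

A morphism from a 3-fold $X$ to a surface $S$ determines a line bundle $\theta_X$ of logarithmic vector fields along its fibers. We call the morphism prepared if $\theta_X$ is a subbundle of the logarithmic tangent bundle. On a prepared 3-fold, any ideal can be principalized by blow ups which keep the morphism prepared and change $\theta_X$ in an explicit way (Theorem \ref{princ}). The proof then has three steps.

\medskip\noindent{\bf Step 1.} (Theorem \ref{common}) We prepare $X$ and $Y$ over the same surface. A general projection of either 3-fold to $\PP^2$ has only folds and cusps, and we prepare it by hand. Next we show that one of the two functions defining a prepared fibration can be exchanged for any other. One exchange on each side gives a common fibration.

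\medskip\noindent{\bf Step 2.} (Theorem \ref{match}) We arrange that $\theta_X=f^*\theta_Y$. We blow up $Y$ until it dominates the original $X$, and follow on $X$, shrinking $\theta_X$ only as far as we are forced to.

\medskip\noindent{\bf Step 3.} (Theorem \ref{surface}) We blow up points of $S$ to remove the logarithmic ramification of $X$ and $Y$ over $S$, without changing $\theta_X$ or $\theta_Y$. Then $f$ has no logarithmic ramification, so it is toroidal.

\section{Notation}

All 3-folds are models of one function field $K$, and morphisms between them induce the identity on $K$. Points are closed points. We often omit pullback from the notation.

A {\it pair} is a nonsingular projective surface or 3-fold $X$ with an SNC divisor $D_X$, its {\it boundary}, which may be empty. A {\it morphism of pairs} is a dominant morphism $h:W\to X$ with $h^{-1}(D_X)\subset D_W$. A {\it 2-curve} of a 3-fold is a component of the intersection of two boundary components.

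Let $\Omega_X$ be the bundle of 1-forms with logarithmic poles on $D_X$, and let $T_X$ be its dual. Zeros of forms and vector fields are always taken in these bundles and their exterior powers. A function $z$ vanishing at $p$ is a {\it free parameter} if $dz$ is nonzero at $p$. Equivalently, $z$ and the equations of the boundary components through $p$ are part of a regular system of parameters.

A {\it monomial} is a local equation of an effective divisor supported on $D_X$. In particular, units are monomials. A {\it Laurent monomial} is a quotient of monomials. If $m$ is one and $\xi\in T_X$, then $\xi m/m$ is regular. An ideal is {\it monomial} if it is locally generated by monomials.

A {\it tower} is a finite sequence of blow ups of nonsingular centers having normal crossings with the boundary, where each time the preimage of the center is added to the boundary. A center may be a divisor, in which case only the boundary changes. A tower {\it principalizes} an ideal if its pullback is locally generated by one monomial.

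For a birational morphism of pairs $h:W\to X$, let $R_h\ge0$ be the divisor of the determinant of $h^*\Omega_X\to\Omega_W$. It is zero when $h$ blows up a component of an intersection of boundary components.

We quote the following theorem. It is due to Hironaka \cite{H}. For functoriality see \cite{BM}, and for its extension from smooth to regular morphisms see \cite{BMT} and Proposition 2.3.9 of \cite{AT}.

\begin{Theorem}\label{hir}
Suppose that $I$ is a nonzero ideal on a pair $X$. Then $I$ is principalized by a tower with centers over $V(I)$ which has the following property. If two regular morphisms from a noetherian scheme to $X$ give the same pullback of $I$ and of each boundary component, then they give the same pullback of the tower, once empty centers are omitted.
\end{Theorem}

\section{Monomial, invariant and simple ideals}

\begin{Lemma}\label{mono}
Suppose that $X$ is a pair of dimension 3.
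\begin{enumerate}
\item An ideal locally generated by two monomials is principalized by successive blow ups of 2-curves along which it is not invertible.
\item Finitely many monomial ideals, defined on open subsets of $X$, can be principalized by blow ups of 2-curves.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) At a point, let $c_i$ be the orders of the ratio of the two generators along the boundary components $E_i$ through the point. The ideal is invertible there unless two of the $c_i$ have opposite signs. If $c_ic_j<0$, call the 2-curve $E_i\cap E_j$ bad, of weight $|c_i|+|c_j|$. This depends only on the ideal at the generic point of the curve.

Blow up a bad curve $E_i\cap E_j$ of largest weight. The order along the exceptional divisor $E$ is $c=c_i+c_j$. Suppose that $E\cap E_l$ is bad. One of $c_i,c_j$, say $c_i$, has the sign of $c$ and larger absolute value. So $E_i\cap E_l$ was bad, of larger weight than $E\cap E_l$. Hence the number of bad curves of the largest weight drops, and the process terminates.

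(2) On the members of finite open covers, the generators are equations of finitely many effective divisors $F_i$ supported on $D_X$. Apply (1) to each $\cO(-F_i)+\cO(-F_j)$.
\end{proof}

\begin{Definition}
Suppose that $g:X\to S$ is a dominant morphism from a pair of dimension 3 to a nonsingular projective surface. Let $\theta_X\subset T_X$ be the sheaf of vector fields which annihilate $\kk(S)$. We call $g$ {\bf prepared}, or $X$ prepared over $S$, if $\theta_X$ is a subbundle of $T_X$.
\end{Definition}

The sheaf $\theta_X$ is saturated of rank one, hence invertible. We write $\delta$ for a local generator, so $X$ is prepared when $\delta$ has no zeros. If $X$ is prepared and $h:W\to X$ is a morphism of pairs, the map $T_W\to h^*T_X$ gives
\begin{equation}\label{incl}
\theta_W\subset h^*\theta_X .
\end{equation}
We call $h$ {\it matched} if equality holds. Then $W$ is also prepared.

Suppose that $X$ is prepared. An ideal $I$ is {\it invariant} if $\delta I\subset I$. Monomial ideals and ideals pulled back from $S$ are invariant. By (\ref{incl}), invariant ideals pull back to invariant ideals.

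A tower is {\it invariant} if the ideal of each center is invariant. A logarithmic vector field which preserves the ideal of a center lifts to a logarithmic vector field on the blow up. Thus invariant towers are matched. Blow ups of 2-curves are invariant.

\begin{Lemma}\label{inv}
Suppose that $X$ is prepared over $S$.
\begin{enumerate}
\item A nonzero invariant ideal $I$ is principalized by an invariant tower with centers over $V(I)$.
\item Let $X\to V$ be a morphism of pairs and $V'\to V$ a tower. Assume either that $X\to V$ is the given morphism to $S$, or that $V$ is prepared over $S$ and $V'\to V$ is invariant. Then there is an invariant tower $X'\to X$, with centers over those of $V'\to V$, such that $X'\to V'$ is a morphism of pairs.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take the tower of Theorem \ref{hir}. For $p\in X$ let $A=\hat\cO_{X,p}[[\varepsilon]]$. The morphism $\operatorname{Spec}A\to X$ is regular. The automorphism $\exp(\varepsilon\delta)$ of $A$ preserves $IA$ and each boundary component. So it lifts through the pulled back tower and preserves every center. Modulo $\varepsilon^2$ it is $1+\varepsilon\delta$. By induction along the tower and faithful flatness, $\delta$ preserves the ideal of each center at the points over $p$.

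(2) The ideal of the first center pulls back to a nonzero invariant ideal on $X$. Principalize it by (1), and repeat with the next center.
\end{proof}

Call an ideal $J$ {\it simple} if at each point of $V(J)$ it has the form $(z,m)$, where $z$ is a free parameter and $m$ is a monomial or zero.

\begin{Lemma}\label{simple}
Suppose that $X$ is prepared and $J$ is simple. Then there is a tower $\pi:X'\to X$, with centers over $V(J)$, which principalizes $J$ and satisfies $J\cO_{X'}=\cO(-R_\pi)$. Further:
\begin{enumerate}
\item If $J$ is invariant, so is the tower.
\item If $J+\theta_X(J)=\cO_X$, then $X'$ is prepared and $\theta_{X'}=J\cdot\pi^*\theta_X$.
\item If $W\to X$ is a morphism of pairs and $J\cO_W$ is monomial, then after blow ups of 2-curves of $W$ it lifts to a morphism of pairs to $X'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C$ be an irreducible component of $V(J)$. Locally it is $V(z)$ if $m=0$. Otherwise it is $V(z,x)$, where $x$ is the equation of a boundary component and divides $m$. So we may blow up $C$. Let $E$ be its preimage, with local equation $e$. Substitution in $dz$, or in $dz\wedge dx/x$, shows that this blow up has $R=E$.

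The pullback of $J$ is $eJ'$. Near $E$, we have $J'=(z/x,m/x)$ in the chart $e=x$, and $J'=(1)$ where $e=z$. Thus $J'$ is simple, and $V(J')$ maps isomorphically onto a proper closed subscheme of $V(J)$. By noetherian induction, repeating the construction ends with the unit ideal. It remains to check (1)--(3) for one blow up, together with their hypotheses for $J'$.

(1) Near $C$, the ideal of $C$ is $J$ or $J+(x)$, so it is invariant. So is $J'=e^{-1}J$.

(2) Here $\delta z$ is a unit along $V(J)$. The field $\eta=e\delta$ is regular and logarithmic on the blow up. In the chart $e=x$ we have $\eta(z/x)=\delta z-z\,\delta x/x$, and where $e=z$ we have $\eta z/z=\delta z$. Both are units along $E$. So $\eta$ has no zeros and generates the new $\theta$, and $J'+\theta(J')=(1)$.

(3) By the description in (1), the ideal of $C$ pulls back to a monomial ideal on $W$. Principalize it by Lemma \ref{mono}. Then $W$ maps to the blow up, and $J'\cO_W$ is monomial.
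\end{proof}

\section{First properties of prepared morphisms}\label{sfirst}

In this section $X$ is prepared over $S$. For an ideal $I$, set $I_0=I$ and $I_{n+1}=I_n+\theta_X(I_n)$. Then $I_n$ is invariant exactly when $I_n=I_{n+1}$. For a monomial $m$ we have $(mI)_n=mI_n$.

Suppose that $W\to X$ is a morphism of pairs and $\theta_W$ is generated by $\eta=e\delta$, with $e$ a monomial. Then
\begin{equation}\label{chain}
(I\cO_W)_n=\sum_{i=0}^n e^iI_i\,\cO_W .
\end{equation}
This follows by induction from $\eta(e^ia)=i(\eta e/e)e^ia+e^{i+1}\delta a$. In particular, the ideals $I_n$ commute with invariant towers.

\begin{Lemma}\label{orderone}
Suppose that $J_1=\cO_X$. Then $J$ becomes simple after an invariant tower.
\end{Lemma}

\begin{proof}
Cover $V(J)$ by finitely many open sets on which $J=(z,a_1,\dots,a_r)$ with $r\ge0$ and $\delta z$ a unit. We may assume that the surface $V(z)$ is irreducible and that no $a_i$ vanishes identically on it. The sets $V(z,a_i)$ have dimension at most one, so their images lie in a curve $\Gamma\subset S$.

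Principalize the pullback of the ideal of $\Gamma$ by Lemma \ref{inv}. Since $\delta z$ is still a unit, $z$ is a free parameter wherever it vanishes. On $V(z)$ the $a_i$ now have no zeros off the boundary, so locally they are congruent to monomials modulo $z$. Apply Lemma \ref{mono}(2) to the ideals generated by these monomials.
\end{proof}

When $J_1=\cO_X$, a {\it $J$-move} is an invariant tower which makes $J$ simple, followed by the tower of Lemma \ref{simple}. Any invariant tower is a move, with $J=\cO_X$. By Lemmas \ref{inv} and \ref{simple}, a $J$-move $X'\to X$ has two properties.
\begin{itemize}
\item[(M1)] $X'$ is prepared, $J\cO_{X'}$ is locally generated by a monomial $e$, and $\theta_{X'}$ is generated by $e\delta$.
\item[(M2)] Let $W\to X$ be a morphism of pairs with $W$ prepared and $J\cO_W$ monomial. After an invariant tower over $W$, it lifts to a morphism of pairs to $X'$.
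\end{itemize}

\begin{Theorem}\label{princ}
Every nonzero ideal $I$ on $X$ is principalized by a sequence of moves.
\end{Theorem}

\begin{proof}
We use induction on an integer $n$ with $I_n=I_{n+1}$. Principalize the invariant ideal $I_n$ by Lemma \ref{inv}. After dividing $I$ by $I_n$, we may assume that $I_n=\cO_X$. If $n=0$ we are done.

Otherwise $J=I_{n-1}$ satisfies $J_1=\cO_X$. After a $J$-move $X'\to X$ we have
$$
e^nI_n\cO_{X'}=(e^n)=e^{n-1}I_{n-1}\cO_{X'} .
$$
So $(I\cO_{X'})_{n-1}=(I\cO_{X'})_n$ by (\ref{chain}), and the induction hypothesis applies.
\end{proof}

In particular, moves can turn a rational map to a projective variety into a morphism, and can put the preimage of any proper closed subset into the boundary.

\section{Preparation}

\begin{Lemma}\label{net}
Suppose that $X$ is a nonsingular projective 3-fold with empty boundary. Then there is a tower $X'\to X$ with a prepared morphism $X'\to\PP^2$.
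\end{Lemma}

\begin{proof}
Embed $X$ in a projective space, and let $g$ be the rational map to $\PP^2$ given by three general cubic forms. It has finitely many base points, at which the forms are regular parameters. Blow them up. Then $g$ is a morphism. Along the exceptional planes it is smooth, and it is prepared there, with $\delta$ the Euler vector field.

We recall why the critical points of $g$ are folds and cusps. Cubics realize all 3-jets at each point, so no condition of codimension at least 4 on the 3-jet of $g$ holds anywhere. Rank zero has codimension 6. Rank one has codimension 2, and then formally $g=(t,w(t,x,y))$ with $w_x=w_y=0$ at the point. Vanishing of the Hessian of $w$ in $x,y$ has total codimension 5. Two cases remain, to which we apply the Morse lemma with parameter $t$.

{\it Fold.} The Hessian has rank two. Then $w=xy+h(t)$ and $\delta=x\partial_x-y\partial_y$. The critical locus is $x=y=0$.

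{\it Cusp.} The Hessian has rank one. This has codimension 3, so it happens at finitely many points. Here $w=y^2/2+h(t,x)$, and $h_{xxx}$ and $h_{tx}$ are units, since the vanishing of either is one more condition. By Weierstrass preparation, after translating $x$ by a series in $t$ and changing the parameter $t$, we have $h_x=-\lambda z$, where $\lambda$ is a unit and $z=x^2/2+t$. In the parameters $x,y,z$, the generator $\delta=w_y\partial_x-w_x\partial_y$ becomes
$$
\delta x=y,\qquad \delta y=\lambda z,\qquad \delta z=xy .
$$
The critical locus is $y=z=0$.

Thus the critical locus is a nonsingular curve $C$, disjoint from the boundary, and $\delta$ preserves its ideal. Blow up $C$. Over a fold the exceptional divisor has equation $x$ or $y$, and $\delta x/x=-\delta y/y=1$. So $\delta$ has no zero there.

Over a cusp $p$ we blow up two more curves. Each is the fiber over a point whose ideal $\delta$ preserves. So $\delta$ lifts each time, and new zeros lie over old ones.
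\begin{enumerate}
\item[1.] After the blow up of $C$, the function $\delta(y/z)=\lambda-x(y/z)^2$ is a unit at the points over $p$ where $y/z$ is regular. The remaining point $p_1$ has parameters $x,y,z_1=z/y$ and boundary $y=0$. We have $\delta z_1=x-\lambda z_1^2$.
\item[2.] Blow up the fiber over $p$, which is $x=y=0$ near $p_1$. Then $\delta(x/y)=1-\lambda z_1(x/y)$ is a unit at the points over $p_1$ where $x/y$ is regular. The remaining point $p_2$ has parameters $x,y_1=y/x,z_1$ and boundary $xy_1=0$.
\item[3.] Blow up the fiber over $p_1$, which is $x=z_1=0$ near $p_2$. Then $\delta(z_1/x)=1-(\lambda z_1+y_1)(z_1/x)$ is a unit at the points over $p_2$ where $z_1/x$ is regular. The remaining point $p_3$ has parameters $x_1=x/z_1,y_1,z_1$ and boundary $x_1y_1z_1=0$.
\end{enumerate}
The coefficients of $\delta$ at $p_3$ are
$$
\delta x_1/x_1=y_1-x_1+\lambda z_1,\qquad
\delta y_1/y_1=\lambda z_1-y_1,\qquad
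\delta z_1/z_1=x_1-\lambda z_1 .
$$
They generate the maximal ideal. Blow up $p_3$. The logarithmic tangent bundle pulls back isomorphically, and $\delta$ divided by an equation of the exceptional divisor has no zeros.
\end{proof}

\begin{Lemma}\label{exchange}
Suppose that $X$ is prepared over $S$, and that $t\in\kk(S)$ and $w\in K$ are algebraically independent. Then there is a tower $X'\to X$ such that $(t,w):X'\to\PP^1\times\PP^1$ is a prepared morphism.
\end{Lemma}

\begin{proof}
In this proof $\delta$, moves and invariance refer to $S$. By Theorem \ref{princ} we may assume that $(t,w)$ is a morphism. If $\delta w=0$, the two fibrations have the same $\theta_X$ and we are done. Otherwise, use moves to put the zeros and poles of $\delta w$, and the poles of $w$, into the boundary. Moves multiply $\delta$ by monomials, so $\delta w$ is now a Laurent monomial.

Let $\cD_X\subset T_X$ be the sheaf of vector fields which annihilate $t$. An invariant tower makes it a subbundle of rank 2, as follows. By generic smoothness on $X$ and on the strata of $D_X$, there is a finite set $\Sigma\subset\PP^1$, containing $\infty$, such that $dt$ has no zeros off $t^{-1}(\Sigma)$. Principalize the pullback of the ideal of $\Sigma$, which is invariant. A local parameter $\tau$ at a point of $\Sigma$ is then a monomial. Along its fiber $d\tau/\tau$ has a nonzero residue, and so has no zeros. Thus $\cD_X$ is everywhere the kernel of a form without zeros.

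Assume this done, and let $Q=\cD_X(w)$, a fractional ideal with poles only on the boundary. For $\xi\in\cD_X$,
$$
\delta(\xi w)=\xi(\delta w)+[\delta,\xi]w\in Q .
$$
Indeed $\xi(\delta w)$ is a multiple of the Laurent monomial $\delta w\in Q$, and $[\delta,\xi]\in\cD_X$. So $Q$ is invariant. Clear its poles by a divisor supported on $D_X$, apply Lemma \ref{inv}, and then repeat the previous paragraph. We obtain an invariant tower $\pi:X'\to X$ such that $Q\cO_{X'}$ is locally generated by a Laurent monomial and $\cD_{X'}$ is a subbundle.

Let $\delta,\xi$ be a local basis of $\cD_X$. We have $\delta\in\cD_{X'}\subset\pi^*\cD_X$, with equality of the two sheaves off $D_{X'}$. So $\cD_{X'}$ has a local basis $\delta,e\xi$ with $e$ a monomial. Therefore
$$
\cD_{X'}(w)=(\delta w,\,e\,\xi w)=(\delta w)+eQ\cO_{X'}
$$
is generated by two Laurent monomials. Make it invertible by blowing up 2-curves (Lemma \ref{mono}, after clearing poles). Under these blow ups $T_{X'}$ and $\cD_{X'}$ simply pull back. The vector fields which annihilate both $t$ and $w$ now form the kernel of the surjection of vector bundles $\cD_{X'}\to\cD_{X'}(w)$. This kernel is a subbundle.
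\end{proof}

\begin{Theorem}\label{common}
Suppose that $X$ and $Y$ are nonsingular projective models of $K$ with empty boundaries. Then there are $t,w\in K$ and towers $X'\to X$, $Y'\to Y$ such that $(t,w)$ is a prepared morphism to $\PP^1\times\PP^1$ on both $X'$ and $Y'$.
\end{Theorem}

\begin{proof}
By Lemma \ref{net}, we may assume that $X$ and $Y$ are prepared over surfaces $S_X$ and $S_Y$. Choose a nonconstant $t\in\kk(S_X)$, and then $w\in\kk(S_Y)$ which is not algebraic over $\kk(t)$. Apply Lemma \ref{exchange} to $X$ with $(t,w)$, and to $Y$ with $(w,t)$.
\end{proof}

\section{Existence of a matched morphism}

\begin{Theorem}\label{match}
Suppose that $X$ and $Y$ are prepared over $S$, for the same inclusion $\kk(S)\subset K$. Then there are sequences of moves $X'\to X$ and $Y'\to Y$ such that $X'\to Y'$ is a matched morphism of pairs.
\end{Theorem}

\begin{proof}
By Theorem \ref{princ} we may assume that $X\to Y$ is a morphism of pairs. By (\ref{incl}), locally $\theta_X=\rho\,\theta_Y$ with $\rho$ regular. After more moves on $X$, we may assume that $\rho$ is a monomial.

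By Theorem \ref{princ} again, choose moves $Y_n\to\cdots\to Y_0=Y$ such that $Y_n\to X$ is a morphism of pairs. Starting with $X_0=X$, we construct sequences of moves $X_{i+1}\to X_i$ and morphisms of pairs $X_i\to Y_i$ with the following property.
\begin{itemize}
\item[$(*)$] At each point of $X_i$ we have $\theta_{X_i}=\rho\,\theta_{Y_i}$ with $\rho$ a monomial. If $\rho$ is not a unit, then $\theta_{X_i}=\theta_X$ at that point.
\end{itemize}
This suffices. On $X_n$ we have $\theta_{X_n}\subset\theta_{Y_n}\subset\theta_X$ by (\ref{incl}), so $(*)$ forces $\theta_{X_n}=\theta_{Y_n}$ everywhere.

Suppose that $X_i$ has been constructed and that $Y_{i+1}\to Y_i$ is a $J$-move. Since $J_1=J_2=\cO_{Y_i}$, formula (\ref{chain}) gives
$$
(J\cO_{X_i})_1=(J\cO_{X_i})_2=J\cO_{X_i}+(\rho).
$$
So this ideal is invariant. Principalize it by an invariant tower, and let $\gamma$ be a local generator. Then $\tilde J=\gamma^{-1}J\cO$ is an ideal with
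\begin{equation}\label{coprime}
\tilde J_1=\tilde J+(\rho/\gamma)=\cO .
\end{equation}
Perform a $\tilde J$-move, after which $\tilde J=(e)$. Now $J$ is generated by the monomial $e\gamma$. By (M2), a further invariant tower gives a morphism of pairs $X_{i+1}\to Y_{i+1}$. By (M1), on $X_{i+1}$ we have
$$
\theta_{Y_{i+1}}=e\gamma\,\theta_{Y_i},\qquad
\theta_{X_{i+1}}=e\,\theta_{X_i}=(\rho/\gamma)\,\theta_{Y_{i+1}} .
$$
Where the monomial $\rho/\gamma$ is not a unit, $\rho$ is not a unit, and $e$ is a unit by (\ref{coprime}). There $\theta_{X_{i+1}}=\theta_{X_i}=\theta_X$. This proves $(*)$ for $i+1$.
\end{proof}

\section{Toroidalization}

Now give $S$ a boundary, and suppose that $g:X\to S$ is a prepared morphism of pairs. Let $\omega$ and $\nu$ be local generators of $\bigwedge^2\Omega_S$ and $\bigwedge^3\Omega_X$. The contraction $\iota_\delta\nu$ has no zeros, and it generates the 2-forms killed by $\iota_\delta$. Hence
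$$
g^*\omega=\rho\,\iota_\delta\nu
$$
for a nonzero regular function $\rho$. These functions define a divisor $R_g\ge0$. If $h:W\to X$ is matched, then
\begin{equation}\label{add}
R_{gh}=R_h+h^*R_g .
\end{equation}

Call $g$ {\it well prepared} if $R_g$ lies over $D_S$. Then $\rho$ is a monomial. Moreover, every component of $R_g$ maps to a point. To see this, let $E$ be a divisor which dominates a component $u=0$ of $D_S$, and let $u,v$ be parameters at the image of a general point of $E$. At that point $du/u$ has a nonzero residue and $v$ is a free parameter. So $du/u\wedge dv$ does not vanish there.

\begin{Lemma}\label{point}
Suppose that $g$ is well prepared and $\sigma:S'\to S$ is the blow up of a point $s\in D_S$. Then there is an invariant tower $\pi:X'\to X$, with centers over $s$, such that $g':X'\to S'$ is a well prepared morphism and $R_{g'}\le\pi^*R_g$. Further:
\begin{enumerate}
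\item If $s$ is a node of $D_S$, the centers avoid $R_g$, and $R_{g'}=\pi^*R_g$.
\item Otherwise, each component of $R_{g'}$ over $s$ has smaller coefficient than some component of $R_g$ over $s$.
\item Let $W\to X$ be a morphism of pairs such that $W\to S'$ is a morphism. After blow ups of 2-curves of $W$, it lifts to a morphism of pairs to $X'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathfrak m$ be the ideal of $s$. For any invariant tower $\pi$ which principalizes $\mathfrak m\cO_X$, the map $g'$ is a prepared morphism of pairs, and (\ref{add}) gives
\begin{equation}\label{ram}
R_{g'}=\pi^*R_g+R_\pi-g'^*R_\sigma .
\end{equation}

{\it Suppose that $s$ is a node}, with $D_S=\{uv=0\}$. Then $u,v$ are monomials on $X$. Where $(u,v)$ is not invertible, their exponent vectors are independent. There $du/u\wedge dv/v$ has a nonzero double residue, so $\rho$ is a unit. Let $\pi$ be the tower of Lemma \ref{mono}(1) for $\mathfrak m\cO_X$. Since $R_\pi=0$ and $R_\sigma=0$, we get (1).

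{\it Suppose that $s$ is not a node.} Take parameters $u,v$ with $D_S=\{u=0\}$, and let $G=\mathfrak m\cO_X+\cO(-R_g)$. At $p\in g^{-1}(s)$ choose formal parameters $x_1,x_2,x_3$, including equations of the boundary components, such that $u=m^l$ with $m=x^a$ and $a\in\mathbf N^3$ primitive. Write $v=\sum c_bx^b$. Then
$$
\frac{du}{u}\wedge dv=l\sum_{i<j}\Big(\sum_b c_b(a_ib_j-a_jb_i)x^b\Big)\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j}.
$$
The monomial $\rho$ divides each inner sum, and so it divides every term of $v$ which is not a power of $m$. Thus
$$
G=(u,v,\rho)=(m^r,\rho)\quad\text{at $p$, for some }r\ge1 .
$$
By faithful flatness, $G$ is locally generated by two monomials. Principalize it by Lemma \ref{mono}(1), and let $\gamma$ be a local generator.

The ideal $J=\gamma^{-1}\mathfrak m\cO=(u/\gamma,v/\gamma)$ is invariant, and $\rho/\gamma$ is a unit along $V(J)$. With $z=v/\gamma$ we have
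$$
(\rho/\gamma)\,\iota_\delta\nu=\frac{du}{u}\wedge\Big(dz+z\,\frac{d\gamma}{\gamma}\Big).
$$
So $dz$ is nonzero at each point of $V(J)$. As $u/\gamma$ is a monomial, $J$ is simple. Complete $\pi$ with the tower of Lemma \ref{simple} for $J$, which is invariant.

Here $R_\sigma$ is the exceptional curve. So $g'^*R_\sigma$ is the divisor of $\mathfrak m\cO=\gamma J$, namely $\dv\gamma+R_\pi$. By (\ref{ram}),
$$
R_{g'}=\dv(\rho/\gamma)\le\pi^*R_g .
$$
The centers of the tower for $J$ avoid this divisor.

Let $F$ be a component of $R_{g'}$ over $s$, and work over the local ring of a point $p\in\pi(F)$. The coefficient of $F$ is $\ord_F(\rho/m^r)>0$. Each 2-curve that we blew up lay on two components along which $\rho/m^r$ has orders of opposite signs, and the new order was their sum. So the largest order never increased. Hence some boundary component $E$ through $p$ has
$$
0<\ord_F(\rho/m^r)\le\ord_E(\rho/m^r).
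$$
This $E$ is a component of $R_g$, so it maps to $s$ and $m$ vanishes on it. Thus $\ord_E(\rho/m^r)<\ord_E\rho$, which proves (2).

In both cases $g'$ is well prepared, because $R_{g'}\le\pi^*R_g$. For (3), the ideal of a 2-curve pulls back to a monomial ideal. So Lemma \ref{mono} lets us lift $W$ through the blow ups of 2-curves. The ideal $\mathfrak m\cO_W$ is invertible and its zeros lie in $D_W$. Hence in the second case $J\cO_W$ is monomial, and Lemma \ref{simple}(3) applies.
\end{proof}

\begin{Theorem}\label{surface}
Suppose that $g:X\to S$ is well prepared. Then finitely many applications of Lemma \ref{point} produce $g':X'\to S'$ with $R_{g'}=0$.
\end{Theorem}

\begin{proof}
Let $E$ be a component of $R_g$ with the largest coefficient $M$, and blow up $s=g(E)$. If $s$ is a node $uv=0$, then $X$ does not change near $R_g$, and neither does $R_g$. If the new image of $E$ is again a node, the boundary there has equation $u$ or $v$. So the order along $E$ of the equation of the boundary has dropped.

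Thus after finitely many blow ups the image of $E$ is not a node. The next blow up reduces the number of components with coefficient $M$, and creates no larger coefficient. We conclude by induction on $M$ and this number.
\end{proof}

The last lemma is the usual description of logarithmically \'etale morphisms.

\begin{Lemma}\label{toroidal}
Suppose that $f:X\to Y$ is a morphism of pairs of dimension 3 with $R_f=0$. Then $D_X=f^{-1}(D_Y)$ and $f$ is toroidal.
\end{Lemma}

\begin{proof}
Let $x_1\cdots x_r=0$ be the boundary at $p$. Let $u_1,u_2,u_3$ be parameters at $f(p)$, with boundary $u_1\cdots u_l=0$. For $i\le l$, the function $u_i$ is a unit times $x^{a_i}$, with $a_i\in\mathbf N^r$. The forms $du_i/u_i$ ($i\le l$) and $du_i$ ($i>l$) are a basis of $\Omega_X$ at $p$. Taking residues shows that the $a_i$ span $\mathbf Q^r$. In particular, every boundary component through $p$ maps into $D_Y$.

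Reorder so that $a_1,\dots,a_r$ are independent. After multiplying $x_1,\dots,x_r$ by formal units, we have
$$
u_i=x^{a_i}\ \ (i\le r),\qquad u_i=x^{a_i}(\alpha_i+x_i)\ \ (r<i\le l),\qquad u_i=x_i\ \ (i>l).
$$
These equations define $\alpha_i\in\kk^*$ and series $x_i$, for $i>r$, which vanish at $p$. The forms $dx_i/x_i$ ($i\le r$) and $dx_i$ ($i>r$) generate $\Omega_X$ at $p$, since the basis above lies in their span. So $x_1,x_2,x_3$ are formal parameters, and the equations are those of a germ of a toric morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with the given resolutions. Blow ups of points and nonsingular curves make them projective, by Chow's lemma and principalization \cite{Mo}. Give them empty boundaries. From here on we replace $X$ and $Y$ only by towers over them.

By Theorems \ref{common} and \ref{match}, we may assume that $f:X\to Y$ is matched, for prepared morphisms $g_Y:Y\to S$ and $g_X=g_Yf$. Give $S$ the empty boundary. By generic smoothness on $X$ and on the strata of $D_X$, the divisor $R_{g_X}$ lies over a curve $\Gamma\subset S$. By (\ref{add}), so does $R_{g_Y}$. Principalize the ideal of $\Gamma$ on $S$. Lift this tower to $Y$, and then to $X$, by Lemma \ref{inv}(2). All centers lie over $\Gamma$, so $g_X$ and $g_Y$ are now well prepared. The lifted towers are invariant, so $f$ is still matched.

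Apply Theorem \ref{surface} to $g_Y$, and lift the resulting invariant tower to $X$ by Lemma \ref{inv}(2). Now $R_{g_Y}=0$. All centers lie over $D_S$, so $g_X$ is still well prepared.

Apply Theorem \ref{surface} to $g_X$. We obtain a sequence $S'\to S$ of blow ups of boundary points, and an invariant tower $X'\to X$ such that $X'\to S'$ has $R=0$. Apply Lemma \ref{point} to $g_Y$ for the same sequence of points. This gives an invariant tower $Y_1\to Y$, and $Y_1\to S'$ still has $R=0$. By repeated use of Lemma \ref{point}(3), blow ups of 2-curves $X_1\to X'$ give a morphism of pairs $f_1:X_1\to Y_1$. By (\ref{add}), $X_1\to S'$ also has $R=0$.

Since $X_1\to X$ and $Y_1\to Y$ are invariant, $f_1$ is matched. So $R_{f_1}=0$ by (\ref{add}). By Lemma \ref{toroidal}, $D_{X_1}=f_1^{-1}(D_{Y_1})$ and $f_1$ is toroidal. The diagram (\ref{square}) commutes because its morphisms induce the identity on $K$. Finally, the blow ups of divisors in our towers are isomorphisms. Omitting them leaves only points and nonsingular curves as centers.
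\end{proof}

\end{document}
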